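\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\simi}{\mathfrak{sim}}
\newcommand{\heis}{\mathfrak{heis}}
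\newcommand{\hx}{\hat{x}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\id}{id}

\title[Essential solvable groups on closed Lorentzian manifolds]
{A short proof of the embedding theorem for essential solvable groups
on closed Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pecastaing proved that the Lie algebra of an essential, connected, solvable
group of conformal transformations of a closed Lorentzian $n$-manifold,
$n\geq 3$, embeds into $\so(2,n)$. We give a short, self-contained proof.
Either the Cartan connection, evaluated at a suitable point, already provides
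an embedding, or the Lie algebra embeds into that of the similarities of
Euclidean $(n-1)$-space. The argument also recovers the fact that the
nilradical of such a group is essential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the solvable Lie groups which act conformally on a closed
Lorentzian manifold without preserving any metric in the conformal class. Its
purpose is to simplify the proof of the main theorem of \cite{P}, according to
which they are all locally isomorphic to subgroups of $O(2,n)$.

\subsection{General context}

Let $(M,[g])$ be a closed conformal Lorentzian manifold of dimension $n\geq 3$.
A subgroup of $\Conf(M,[g])$ is \emph{inessential} if it preserves a metric of
$[g]$, and \emph{essential} if it does not. Connected inessential groups are
described by the work of Adams--Stuck and Zeghib on isometry groups
\cite{AS,Ze}. The Lorentzian Lichnerowicz conjecture predicts that essential
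groups occur only on conformally flat manifolds. For real-analytic metrics, it
holds in dimension $3$ \cite{FM3} and when $\pi_1(M)$ is finite \cite{MP}, and
a local version is proved in \cite{DFMPZ}. For smooth metrics, it holds in the
presence of an essential non-compact simple group \cite{P18}. To our knowledge,
the general case is open.

\subsection{Embedding of essential solvable groups}

The conjecture would imply that the Lie algebra of any essential group embeds
into $\so(2,n)$. For solvable groups this is known unconditionally.

\begin{theorem}[{\cite[Theorem 1]{P}}]\label{thm:embedding}
Let $(M^n,[g])$, $n\geq 3$, be a closed conformal Lorentzian manifold. The Lie
algebra $\fr$ of any essential, connected, solvable Lie subgroup $R$ of
$\Conf(M,[g])$ embeds into $\so(2,n)$.
\end{theorem}

We deduce it from the following statement, in which
$\simi(m)=(\R\oplus\so(m))\ltimes\R^m$ is the Lie algebra of Euclidean
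similarities.

\begin{theorem}\label{thm:trichotomy}
Under the hypotheses of Theorem \ref{thm:embedding}, at least one of the
following holds:
\begin{enumerate}
\item[(a)] $R$ has a fixed point or a one-dimensional light-like orbit;
\item[(b)] the $1$-jet of some non-zero vector field of $\fr$ vanishes at some
point;
\item[(c)] $\fr$ embeds into $\simi(n-1)$.
\end{enumerate}
\end{theorem}

In cases (a) and (b) the Cartan connection gives the embedding, and in case (c)
it comes from the inclusions $\simi(n-1)\subset\so(1,n)\subset\so(2,n)$.

\subsection{Essentiality of the nilradical}

One more paragraph of proof yields a second result of \cite{P}. It is not used
for Theorem \ref{thm:embedding}.

\begin{theorem}[{\cite[Theorem 2]{P}}]\label{thm:nilradical}
On a closed Lorentzian manifold of dimension $n\geq 3$, a connected solvable
Lie group of conformal transformations with inessential nilradical is
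inessential.
\end{theorem}

\subsection{Relation with earlier work}

The only earlier proof of Theorem \ref{thm:embedding} that we know is the one
in \cite{P}, and we keep its strategy of studying the adjoint action on the
nilradical $\n$ at a point where $\n$ is isotropic. There are three
simplifications.

\begin{enumerate}
\item A few lines show that if $R$ is essential, then \emph{every} abelian
subalgebra of $\n$ is isotropic somewhere (Proposition \ref{prop:isotropic}).
This replaces the case-by-case study of inessential actions in \cite[\S 3]{P}.

\item Case (a) is set aside from the start. The linear isotropy which matters
then lies in the rank one algebra $\so(1,n-1)$, and a dimension count
(Proposition \ref{prop:weights}) gives the single target $\simi(n-1)$. This
replaces the root space computations, the study of abelian groups of dimension
$n-1$ and of their closed orbits, and the four matrix embeddings of
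\cite[\S\S 4.5, 4.6, 5]{P}.

\item The curvature only has to vanish at one point, and this follows from an
ordinary differential equation. No linearization or normal form theorem is
needed. Accordingly, we do not reprove the results of \cite{P} on conformally
flat open subsets.
\end{enumerate}

Several lemmas below are known, and are proved here so that the whole argument
can be read in one place. Lemma \ref{lem:curvature} is a weak form of a theorem
of Frances and Melnick \cite{FM2}; its proof is an infinitesimal version of the
method used there and in \cite{CM}. Lemma \ref{lem:recurrence} is a
one-parameter version of Zimmer's embedding theorem \cite{Z1} in the form given
by Bader, Frances and Melnick \cite{BFM}, and rests on the same idea. Lemma
\ref{lem:heis} is derived in \cite[\S 4.2]{P} from \cite{FM1}; we prove it by
linear algebra. From \cite{P} we also take the renormalizing function of Lemma
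\ref{lem:metric}, the argument of Lemma \ref{lem:semisimple}, the use of a
hyperbolic Jordan component to compare weights, and the choice of the field $U$
in Proposition \ref{prop:split}.

\subsection{Organization of the article}

Section \ref{s:cartan} proves two facts about the Cartan connection. Section
\ref{s:inessential} gives the criterion for inessentiality. Section
\ref{s:essential} reduces the problem to an abelian nilradical on which $\fr$
acts semi-simply, and proves Theorem \ref{thm:nilradical}. Section
\ref{s:proof} proves Theorems \ref{thm:embedding} and \ref{thm:trichotomy}.

\subsection{Notations and conventions}

Throughout, $(M,g)$ is a smooth, closed, connected Lorentzian manifold of
dimension $n\geq 3$, and $R<\Conf(M,[g])$ is a connected solvable Lie subgroup,
closed or not. We view $\fr$ as a Lie algebra of vector fields, so that the
flow of $X\in\fr$ satisfies $(\phi_X^t)^*Y=e^{t\ad X}Y$. The group $R$ is
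inessential exactly when $\fr$ consists of Killing fields of a single metric of
$[g]$.

The nilradical $\n$ of $\fr$ contains $[\fr,\fr]$. It also contains its own
centralizer, because $\R X+\n$ is a nilpotent ideal whenever $[X,\n]=0$. In
particular it contains the center $\z$ of $\fr$.

For a subspace $\m\subset\fr$ and $x\in M$, put $\m(x)=\{X(x):X\in\m\}$ and
$\m_x=\{X\in\m:X(x)=0\}$. We call $\m$ \emph{isotropic at $x$} if $g_x$
vanishes identically on $\m(x)$; this forces $\dim\m(x)\leq 1$. A
\emph{singularity of order $2$} of a vector field is a point where its $1$-jet
vanishes. A \emph{$\heis$-triple} $(X,Y,Z)$ is defined by $[X,Y]=Z\neq 0$ and
$[X,Z]=[Y,Z]=0$. Jordan decompositions are real ones, into commuting elliptic,
hyperbolic and nilpotent components. Finally, since skew-symmetric
endomorphisms have even rank, we have:
\begin{itemize}
\item[$(*)$] \emph{A skew-symmetric endomorphism of a Lorentzian vector space
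with totally isotropic image is zero.}
\end{itemize}

\section{The Cartan connection and two preliminary results}\label{s:cartan}

\subsection{The associated Cartan geometry}

Let $\g=\so(2,n)$, and let $P<\PO(2,n)$ be the stabilizer of a null line
$\R e_0\subset\R^{2,n}$. There is a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$
with $\p=\g_0\oplus\g_1$. Here $V=\g_{-1}\simeq\g/\p$ is Minkowski space,
$\g_0=\co(V)=\R\id\oplus\so(V)$, and $\g_1\simeq V^*$ consists of the elements
of $\p$ acting by zero on $\R e_0$ and on $e_0^\perp/\R e_0$. Representing
$\xi\in\g_1$ by a vector by means of the scalar product, we have
\begin{equation}\label{eq:grading}
[[\xi,v],w]=\langle v,w\rangle\xi-\langle\xi,w\rangle v-\langle\xi,v\rangle w
\qquad (v,w\in V).
\end{equation}
The \emph{linear part} of an element of $\p$ is its $\g_0$-component, that is,
its action on $\g/\p$.

\begin{theorem*}[{\'E.~Cartan, see \cite[\S\S 1.5, 1.6]{CS}}]
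The class $[g]$ determines a principal $P$-bundle $\hat M\to M$ with a Cartan
connection $\omega\in\Omega^1(\hat M,\g)$ such that:
\begin{itemize}
\item for $\hx$ above $x$, $\omega_{\hx}$ induces a conformal isomorphism
$T_xM\to V$;
\item $d\omega+\frac12[\omega,\omega]=\kappa(\omega(\cdot),\omega(\cdot))$ for a
$P$-equivariant function $\kappa:\hat M\to\Lambda^2(\g/\p)^*\otimes\p$;
\item each conformal vector field $X$ has a unique $P$-invariant lift $\hat X$
with $\mathcal L_{\hat X}\omega=0$.
\end{itemize}
\end{theorem*}

Define $\iota_{\hx}:\fr\to\g$ by $\iota_{\hx}(X)=-\omega_{\hx}(\hat X)$, and
write $\iota$ when $\hx$ is understood. This linear map is injective, since
lifts preserve a parallelism and $M$ is connected. The field $X$ vanishes at
$x$ if and only if $\iota X\in\p$, and has a singularity of order $2$ at $x$ if
and only if $\iota X\in\g_1$. Evaluating the curvature on two lifts gives
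\begin{equation}\label{eq:bracket}
[\iota X,\iota Y]-\iota[X,Y]=\kappa_{\hx}(\iota X,\iota Y).
\end{equation}
The right-hand side is zero whenever $X(x)$ and $Y(x)$ are linearly dependent.

\subsection{Singularities of order $2$}

\begin{lemma}\label{lem:curvature}
If a non-zero conformal vector field $Z$ has a singularity of order $2$ at $x$,
then $\kappa_{\hx}=0$ for $\hx$ above $x$.
\end{lemma}

\begin{proof}
Let $\xi=\omega_{\hx}(\hat Z)\in\g_1\setminus\{0\}$. If $\xi$ is not null, put
$v=2\xi/\langle\xi,\xi\rangle\in V$. If $\xi$ is null, let $v\in V$ be any null
vector with $\langle\xi,v\rangle=1$. Set $H=[\xi,v]$. By \eqref{eq:grading},
$H$ acts on $V$ as $-2\id$ in the first case, and by $0,-1,-2$ on $\R\xi$,
$\{\xi,v\}^\perp$, $\R v$ in the second. In both cases $[H,v]=-2v$, and $H$ is
diagonalizable with eigenvalues $\geq 1$ on $\Lambda^2V^*$, $\geq -1$ on $\g_0$
and $\geq 0$ on $\g_1$.

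Let $\gamma(s)$, $0\leq s<\varepsilon$, be the curve with $\gamma(0)=\hx$ and
$\omega(\gamma')=v$. Put $k(s)=\kappa_{\gamma(s)}$ and
$z(s)=\omega_{\gamma(s)}(\hat Z)$. The relation $\mathcal L_{\hat Z}\omega=0$
gives the linear equation $z'=[z,v]-k(z,v)$, whose solution with $z(0)=\xi$ is
$z(s)=\xi+sH-s^2v$. As $\kappa$ is $P$-equivariant and constant along the flow
of $\hat Z$, we get $s^2k'+(sH+\xi)\cdot k=0$. Writing $k=W+C$ according to
$\p=\g_0\oplus\g_1$, this reads
\[
sW'+H\cdot W=0,\qquad s^2C'+sH\cdot C+\xi\cdot W=0 .
\]
The component of $W$ for an eigenvalue $j\geq 0$ of $H$ is thus a multiple of
$s^{-j}$. By continuity at $0$, $W$ is constant and $H\cdot W=0$.

If $\xi$ is not null, then $H\cdot W=4W$, so $W=0$. If $\xi$ is null and
$w\in V$ is an eigenvector of $H$, then $W(0)(v,w)\in\g_0$ belongs to an
eigenvalue $\leq -2$, and so vanishes. The admissible vectors $v$ span $V$ and
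$W(0)$ does not depend on $v$, so again $W=0$. The second equation becomes
$sC'+H\cdot C=0$. Hence $H\cdot C(0)=0$, and $C(0)=0$ because $H$ is invertible
on $\Lambda^2V^*\otimes\g_1$.
\end{proof}

\subsection{Recurrent points}

A point $x$ is \emph{recurrent} for $X$ if $\phi_X^{t_k}(x)\to x$ for some
sequence $t_k\to+\infty$. The next proof uses only standard properties of real
algebraic groups, for which we refer to \cite[Chapters 2 and 3]{Z2}.

\begin{lemma}\label{lem:recurrence}
Let $x$ be recurrent for $X\in\fr$, let $\hx$ lie above $x$, and let $D$ be the
nilpotent or the hyperbolic component of $\ad X\in\gl(\fr)$. There exists
$\check D\in\p$ such that
\[
[\check D,\iota Y]=\iota(DY)\qquad\text{for all }Y\in\fr .
\]
\end{lemma}

\begin{proof}
The Zariski closure $L<\GL(\fr)$ of $\{e^{t\ad X}\}$ is abelian, and its Lie
algebra contains $D$. Let $\tilde P$ be the preimage of $P$ in $O(2,n)$. The
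real algebraic group $Q=\tilde P\times L$ acts on $\Hom(\fr,\g)$ by
$(p,l)\cdot j=\Ad(p)\circ j\circ l$. Choose $t_k\to+\infty$ and
$p_k\in\tilde P$ such that $\hx_k=\phi_{\hat X}^{t_k}(\hx)p_k^{-1}\to\hx$. Then
\[
(p_k,e^{t_k\ad X})\cdot\iota=\iota_{\hx_k}\longrightarrow\iota .
\]
Orbits of real algebraic actions are locally closed, so
$Q/Q_\iota\to Q\cdot\iota$ is a homeomorphism, where $Q_\iota$ is the
stabilizer. Hence $e^{t_k\ad X}\to 1$ in $L/L'$, where $L'$ is the Zariski
closure of the projection of $Q_\iota$ to $L$.

By Chevalley's theorem, $L'$ is the kernel of a rational representation $\rho$
of $L$. Since $e^{t_k\,d\rho(\ad X)}\to\id$, the endomorphism $d\rho(\ad X)$ is
elliptic. As $d\rho$ respects Jordan decompositions, $d\rho(D)=0$, so $D$ is
tangent to $L'$. The projection of $Q_\iota$ has finite index in $L'$, so the
Lie algebra of $Q_\iota$ contains an element of the form $(-\check D,D)$. This
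is the required relation.
\end{proof}

\section{Inessential actions}\label{s:inessential}

\subsection{Killing fields}

The two parts of the next lemma are classical in the study of Lorentzian
isometry groups \cite{AS,Ze}.

\begin{lemma}\label{lem:killing}
Let $Y\in\n$ be a Killing field of some metric of $[g]$.
\begin{enumerate}
\item For all $X,X'\in\fr$, we have $g([Y,X],X')+g(X,[Y,X'])=0$. In particular,
$[\fr,Y]$ is everywhere orthogonal to each element of $\fr$ commuting with $Y$.
\item If $Y\neq 0$ and $g(Y,Y)\equiv 0$, then $Y$ has no zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the metric is $g$. As $\ad Y$ is nilpotent on $\fr$, the
function
\[
t\longmapsto g_{\phi_Y^t(x)}(X,X')=g_x(e^{t\ad Y}X,e^{t\ad Y}X')
\]
is a polynomial. It is bounded since $M$ is compact, so its coefficient of
degree one is zero. This is (1). If $g(Y,Y)\equiv 0$ and $Y(x)=0$, expanding
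$g(Y,Y)$ to second order at $x$ shows that $(\nabla Y)_x$ has totally isotropic
image. By $(*)$, the $1$-jet of the Killing field $Y$ vanishes at $x$, so
$Y=0$.
\end{proof}

\subsection{Construction of an invariant metric}

In the following lemma, $X$ is not required to normalize $\m$.

\begin{lemma}\label{lem:metric}
Let $\m\subset\fr$ be a nowhere isotropic subspace. There is a metric
$g_\m\in[g]$ with the following property: if $X\in\fr$ and $g([X,Y],Y)\equiv 0$
for all $Y\in\m$, then $X$ is a Killing field of $g_\m$.
\end{lemma}

\begin{proof}
Let $(Y_i)$ be a basis of $\m$. The function
$\varphi=\big(\sum_{i,j}g(Y_i,Y_j)^2\big)^{1/2}$ is positive and smooth. Put
$g_\m=g/\varphi$, and write $\mathcal L_Xg=\psi g$. By polarization,
$g([X,Y_i],Y_j)+g(Y_i,[X,Y_j])=0$, so $X\cdot g(Y_i,Y_j)=\psi\,g(Y_i,Y_j)$.
Therefore $X\cdot\varphi=\psi\varphi$ and $\mathcal L_Xg_\m=0$.
\end{proof}

\begin{proposition}\label{prop:isotropic}
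If an abelian subalgebra $\fa\subset\n$ is nowhere isotropic, then $R$ is
inessential.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:metric}, the elements of $\fa$ are Killing fields of $g_\fa$.
Lemma \ref{lem:killing}(1) then gives $g([X,Y],Y)\equiv 0$ for all $X\in\fr$
and $Y\in\fa$. By Lemma \ref{lem:metric} again, all of $\fr$ preserves $g_\fa$.
\end{proof}

\section{Essential actions}\label{s:essential}

\subsection{Heisenberg subalgebras of $\so(2,n)$}

\begin{lemma}\label{lem:heis}
Let $X,Y\in\g$, and assume that $Z=[X,Y]$ commutes with $Y$. Then $Z$ is
nilpotent. If moreover $Z$ commutes with $X$ and $Z\in\p$, then $Z\in\g_1$.
\end{lemma}

\begin{proof}
On $\R^{2,n}$, every power $Z^{k+1}=[XZ^k,Y]$ is traceless, so $Z$ is
nilpotent. Now make the two additional assumptions. The space
$\ker Z\cap\Ima Z$ is totally isotropic, so $Z$ has at most two Jordan blocks
of size $\geq 2$.

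Suppose that the largest block has size $m\geq 3$. No block has size $m-1$, for
the rank of $Z$ would then be the odd number $2m-3$. Hence $\Ima Z^{m-2}$ is a
free module, of some rank $r\geq 1$, over $\R[\varepsilon]/(\varepsilon^2)$,
with $\varepsilon$ acting as $Z$. Now $X$ and $Y$ induce endomorphisms of this
module whose commutator $\varepsilon\id$ has trace $r\varepsilon\neq 0$, which
is impossible.

So $Z^2=0$. As $Z\in\p$, it kills $e_0$ and induces a skew-symmetric
endomorphism of square zero on the Lorentzian space $e_0^\perp/\R e_0$. The
latter vanishes by $(*)$.
\end{proof}

\subsection{Semi-simplicity of the adjoint action}

\begin{lemma}\label{lem:semisimple}
Let $\fa\subset\fr$ be an abelian subalgebra in which no non-zero element has a
singularity of order $2$, and assume that $\dim\fa(x)\leq 1$ for some $x$. If
$X\in\fr$ normalizes $\fa$, then $\ad X|_\fa$ is semi-simple.
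\end{lemma}

\begin{proof}
The set of points where $\dim\fa(x)\leq 1$ is compact, non-empty and
$\phi_X^t$-invariant, so we may choose $x$ recurrent for $X$. Let $D$ be the
nilpotent component of $\ad X$, and let $\check D\in\p$ be given by Lemma
\ref{lem:recurrence}. Then $D$ preserves $\fa$ and
$\fa_x=\fa\cap\iota^{-1}(\p)$. Since $D$ is nilpotent and
$\dim\fa/\fa_x\leq 1$, we have $D\fa\subset\fa_x$.

If $D|_\fa\neq 0$, choose $Y\in\fa$ with $Z=DY\neq 0$ and $DZ=0$. Then
$\iota Z\in\p$, and $[\iota Y,\iota Z]=0$ by \eqref{eq:bracket}. So
$(\check D,\iota Y,\iota Z)$ is a $\heis$-triple, and $\iota Z\in\g_1$ by Lemma
\ref{lem:heis}. This contradicts the hypothesis on $\fa$.
\end{proof}

\begin{proposition}\label{prop:abelian}
Assume that $R$ is essential and that no non-zero element of $\n$ has a
singularity of order $2$. Then $\n$ is abelian, $\n$ is isotropic at some
point, and $\ad X|_\n$ is semi-simple for every $X\in\fr$.
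\end{proposition}

\begin{proof}
If $\n$ is not abelian, it contains a $\heis$-triple $(X,Y,Z)$: take for $Y$ a
non-central element of its second center. By Proposition \ref{prop:isotropic},
$\Span(Y,Z)$ is isotropic somewhere, and this contradicts Lemma
\ref{lem:semisimple}. So $\n$ is abelian, and the same two results apply to
$\fa=\n$.
\end{proof}

In this situation the maps $\ad X|_\n$ commute, because $[\fr,\fr]\subset\n$.
They are therefore simultaneously diagonalizable over $\C$. Their eigenvalues
define $\R$-linear forms $\alpha:\fr\to\C$, which we call the \emph{weights}.
Separating the zero weight from the others gives
\begin{equation}\label{eq:fitting}
\n=\z\oplus[\fr,\n].
\end{equation}

\subsection{Proof of Theorem \ref{thm:nilradical}}

Suppose that $\n$ preserves $g$ and that $R$ is essential, so that $\fr\neq\n$.
Killing fields are determined by their $1$-jets, so Proposition
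\ref{prop:abelian} applies. By Lemma \ref{lem:killing}, the non-zero space
$[\fr,\n]$ is everywhere isotropic and its non-zero elements have no zeros. It
is therefore a line $\R Z$. By \eqref{eq:fitting}, the centralizer of $Z$ is
that of $\n$, namely $\n$. Thus $\fr=\R A\oplus\n$ with $[Z,A]=Z$, and Lemma
\ref{lem:killing}(1) gives $g(Z,A)=0$.

The fields $A+cZ$, $c\in\R$, are images of one another under the flow of $Z$,
and they have no zero for $c$ large. So $A$ is nowhere collinear to $Z$. Being
orthogonal to the light-like field $Z$, it is everywhere space-like. As
$[\fr,A]\subset\R Z$, Lemma \ref{lem:metric} with $\m=\R A$ shows that $R$ is
inessential, a contradiction. \qed

\section{Proof of Theorems \ref{thm:embedding} and \ref{thm:trichotomy}:
embedding into $\so(2,n)$}\label{s:proof}

Until the end of the proof of Theorem \ref{thm:trichotomy}, we assume that $R$
is essential and that (a) and (b) both fail. Thus $\fr$ is nowhere isotropic,
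and Proposition \ref{prop:abelian} applies.

\subsection{Reduction to $\so(1,n-1)$}

The set of points where $\n$ is isotropic is compact, non-empty and
$R$-invariant. Since solvable groups are amenable, it carries an $R$-invariant
probability measure. By Poincar\'e's recurrence theorem, it contains a point
$x$ which is recurrent for all the elements of a countable dense subset of
$\fr$. Choose $A$ in this subset such that
\begin{itemize}
\item $g_x(A,A)\neq 0$;
\item among the forms $\alpha$, $\Rea\alpha$, $\Rea(\alpha-\alpha')$, where
$\alpha,\alpha'$ are weights, those which are not identically zero do not
vanish at $A$.
\end{itemize}
These conditions define a non-empty open set, because $\fr$ is not isotropic at
$x$. Fix $\hx$ above $x$, and identify $T_xM$ conformally with $V$ so that
$X(x)$ is the class of $\iota X$ modulo $\p$.

For $Y\in\n_x$, let $\overline Y\in\co(V)$ be the linear part of $\iota Y$. The
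map $Y\mapsto\overline Y$ is injective since (b) fails. By \eqref{eq:bracket},
its image is abelian and
\begin{equation}\label{eq:isotropy}
\overline Y\cdot X(x)=[Y,X](x)\qquad(X\in\fr).
\end{equation}
If $c\id$ is the scalar part of $\overline Y$, then
$e^{2ct}g_x(A,A)=g_x(e^{t\ad Y}A,e^{t\ad Y}A)$ is a polynomial in $t$. So $c=0$
and $\overline Y\in\so(V)$.

Let $D$ be the hyperbolic component of $\ad A$, and let $B\in\co(V)$ be the
linear part of the element $\check D$ of Lemma \ref{lem:recurrence}. Then $D$
preserves $\n$ and $\n_x$, and
\begin{equation}\label{eq:boost}
B\cdot X(x)=(DX)(x),\qquad [B,\overline Y]=\overline{DY}
\qquad(X\in\fr,\ Y\in\n_x).
\end{equation}
A linear map intertwining two endomorphisms intertwines their hyperbolic
components. We may therefore replace $B$ by its hyperbolic component without
affecting \eqref{eq:boost}. Since $DA=0$, $B$ kills the non-null vector $A(x)$.
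Hence $B$ is a hyperbolic element of $\so(V)$.

\subsection{Weights and dimension of the nilradical}

Abelian subalgebras of $\so(k)$ have dimension at most $\lfloor k/2\rfloor$. We
also need the well-known Lorentzian analogue.

\begin{lemma}\label{lem:abelian}
An abelian subalgebra $\fb\subset\so(1,n-1)$ has dimension at most $n-2$.
\end{lemma}

\begin{proof}
The corresponding connected group fixes a point of the hyperbolic space
$\mathbf H^{n-1}$ or of its boundary. In the first case $\fb\subset\so(n-1)$,
and $\lfloor (n-1)/2\rfloor\leq n-2$. In the second, $\fb\subset\simi(n-2)$;
let $E$ be the space of translations in $\fb$. If $E=0$, then
$\dim\fb\leq 1+\lfloor (n-2)/2\rfloor\leq n-2$. If $E\neq 0$, the linear parts
of elements of $\fb$ kill $E$, so $\fb/E$ embeds into $\so(E^\perp)$ and
$\dim\fb\leq\dim E+\dim E^\perp=n-2$.
\end{proof}

\begin{proposition}\label{prop:weights}
There is a decomposition $\n=\fu\oplus\ft$, where $\ft\subset\z$ and $\fu$ is
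an ideal of $\fr$ on which all weights have the same real part, such that
\[
\dim\fu+2\dim\ft\leq n-1 .
\]
Moreover, if some weight is not purely imaginary, then $\z(x)=0$.
\end{proposition}

\begin{proof}
If all weights are purely imaginary, take $\fu=\n$ and $\ft=0$. Lemma
\ref{lem:abelian} gives $\dim\n\leq 1+\dim\n_x\leq n-1$.

Otherwise $D|_\n\neq 0$ by the choice of $A$. Being diagonalizable, $D$ is
non-zero on $\n_x$ or on $\n/\n_x$, so $B\neq 0$ by \eqref{eq:boost}. Thus
$V=\R\ell_+\oplus V_0\oplus\R\ell_-$, where $\ell_\pm$ are null,
$\langle\ell_+,\ell_-\rangle=1$, $V_0=\{\ell_+,\ell_-\}^\perp$ is Euclidean,
and $B$ acts on the three summands by $b,0,-b$ with $b\neq 0$. Put
$(u\wedge v)w=\langle v,w\rangle u-\langle u,w\rangle v$. The eigenspaces of
$\ad B$ on $\so(V)$ are
\[
\ell_+\wedge V_0,\qquad \R B\oplus\so(V_0),\qquad \ell_-\wedge V_0,
\]
again with eigenvalues $b,0,-b$. By \eqref{eq:boost}, we have
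$\n=\n_+\oplus\n_0\oplus\n_-$, where $D$ acts by $b,0,-b$. These three spaces
are ideals of $\fr$, since the maps $\ad X|_\n$ commute.

\smallskip
\emph{One of $\n_\pm$ is zero.} Suppose that $Y_\pm\in\n_\pm$ are both
non-zero. We have $Y_\pm(x)\in\R\ell_\pm$ and $\dim\n(x)\leq 1$, so one of
them, say $Y_+$, vanishes at $x$. Then $\overline{Y}_+=\ell_+\wedge e$ with
$e\in V_0\setminus\{0\}$. This map kills $Y_-(x)$ by \eqref{eq:isotropy}, and
it does not kill $\ell_-$. So $Y_-(x)=0$ as well, and
$\overline{Y}_-=\ell_-\wedge e'$ with $e'\in V_0\setminus\{0\}$. But then
\[
[\overline{Y}_+,\overline{Y}_-]
=\langle e,e'\rangle\,\ell_-\wedge\ell_+-e\wedge e'\neq 0,
\]
a contradiction. Exchanging signs if necessary, we assume $\n_-=0$, and we put
$\fu=\n_+\neq 0$ and $\ft=\n_0\supset\z$. By the choice of $A$, all weights on
$\fu$ have the same real part.

\smallskip
\emph{The dimension count.} The space $\ft(x)\subset V_0$ is both Euclidean and
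isotropic, so $\ft(x)=0$. In particular $\z(x)=0$. The image of $\fu_x$ in
$\so(V)$ is $\ell_+\wedge E$ for some subspace $E\subset V_0$, and
$\fu(x)\subset\R\ell_+$. Hence
\[
\dim\fu\leq 1+\dim E .
\]
Let $Y\in\ft$, and write $\overline Y=cB+S$ with $S\in\so(V_0)$. This map kills
$\fu(x)$ and commutes with $\ell_+\wedge E$. The second condition means that
$Se=-cb\,e$ for $e\in E$. Now one of $\fu(x)$ and $E$ is non-zero, and $S$ has
no non-zero real eigenvalue. So $c=0$ and $S|_E=0$. Thus $Y\mapsto\overline Y$
embeds $\ft$ into $\so(V_0\cap E^\perp)$, which gives
\[
2\dim\ft\leq n-2-\dim E .
\]
Adding the two inequalities yields the stated bound.

\smallskip
\emph{$\ft$ is central.} Let $X\in\fr$, $Y\in\ft$ and $Z=[X,Y]\in\ft$. As
$Y(x)=0$, \eqref{eq:bracket} shows that $\iota Z=[\iota X,\iota Y]$ and that
$\iota Z$ commutes with $\iota Y$. By Lemma \ref{lem:heis}, $\iota Z$ is
nilpotent. So $\overline Z$ is a nilpotent element of $\so(V_0)$, whence
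$\overline Z=0$ and $Z=0$.
\end{proof}

\subsection{Reduction to a semi-direct product}

\begin{proposition}\label{prop:split}
There is an abelian subalgebra $\fs$ such that $\fr=\fs\ltimes\n$.
\end{proposition}

\begin{proof}
The map $\ad A$ sends $\fr$ into $\n=\z\oplus[\fr,\n]$, and it is invertible on
$[\fr,\n]$ by the choice of $A$. So the subalgebra
$\fc=\{X\in\fr:[A,X]\in\z\}$ satisfies $\fr=\fc\oplus[\fr,\n]$ and
$[\fc,\fc]\subset\fc\cap\n=\z$. It suffices to show that $\fc$ is abelian, as
we can then take for $\fs$ a complement of $\z$ in $\fc$.

Suppose that $Z=[X,X']\neq 0$ with $X,X'\in\fc$. Every non-zero
$U\in\Span(X,X')$ belongs to a $\heis$-triple $(U',U,Z)$. By Lemma
\ref{lem:semisimple}, $U$ and $Z$ are linearly independent at every point of
$M$. In particular $\z(x)\neq 0$, so all weights are purely imaginary by
Proposition \ref{prop:weights}.

Since $\fr$ is not abelian, $\fr\neq\n$, and there is a non-zero weight $i\mu$.
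The real and imaginary parts of a corresponding weight vector span a plane
$\Pi\subset\n$ with $[A,\Pi]=\Pi$. Choose $U$ as above with $\mu(U)=0$. Then
$\Pi$ commutes with the nowhere isotropic space $\m=\Span(U,Z)$, so it consists
of Killing fields of $g_\m$ by Lemma \ref{lem:metric}. By Lemma
\ref{lem:killing}(1), $\Pi=[A,\Pi]$ is everywhere orthogonal to itself. By
Lemma \ref{lem:killing}(2), $\dim\Pi(x)=2$. This is impossible for a totally
isotropic subspace of $T_xM$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:trichotomy}]
If (a) and (b) fail, Propositions \ref{prop:weights} and \ref{prop:split} give
$\fr=(\fs\ltimes\fu)\oplus\ft$. The action of $\fs$ on $\fu$ is faithful,
because $\n$ contains its centralizer. It is diagonalizable over $\C$, and its
weights have a common real part $\lambda$. So, for a suitable Euclidean
structure on $\fu$,
\[
\ad X|_\fu=\lambda(X)\id+\sigma(X),\qquad \sigma(X)\in\so(\fu)
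\qquad (X\in\fs).
\]
Write $\R^{n-1}$ as an orthogonal sum $\fu\oplus F$. Since
$\dim F\geq 2\dim\ft$, there is a Lie algebra embedding $\tau:\ft\to\so(F)$.
Then
\[
X+Y+T\longmapsto\big(\lambda(X)\id+(\sigma(X)\oplus\tau(T)),\,Y\big)
\qquad(X\in\fs,\ Y\in\fu,\ T\in\ft)
\]
is an injective homomorphism from $\fr$ to $\simi(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Apply Theorem \ref{thm:trichotomy}. In case (a), there is a point $x$ with
$\dim\fr(x)\leq 1$. In case (b), there is a point $x$ above which $\kappa$
vanishes, by Lemma \ref{lem:curvature}. In both cases, \eqref{eq:bracket} shows
that the injective map $\iota_{\hx}:\fr\to\so(2,n)$ is a Lie algebra
homomorphism. In case (c), $\fr$ embeds into
$\simi(n-1)\subset\so(1,n)\subset\so(2,n)$.
\end{proof}

\end{document}
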